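\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\def \A {{\mathbb A}}
\def \E {{\mathcal E}}
\def \F {{\mathbb F}}
\def \Q {{\mathbb Q}}
\def \Z {{\mathbb Z}}
\def \Gm {{\mathbb G}_{\rm m}}

\begin{document}
\title{Profinite embedding problems and free supplements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbater and Stevenson showed that the fundamental group of an affine curve in characteristic $p$ is almost $\omega$-free: an embedding problem over a finite quotient becomes properly solvable on an open subgroup. We prove this over every proper profinite quotient, provided the kernel is finite, and we determine exactly which profinite embedding problems are solvable on a closed subgroup. The same results hold for normal affine varieties over any field of characteristic $p$, and for tame fundamental groups of affine or projective hyperbolic curves in every characteristic. We also show that a profinite group is almost $\omega$-free if and only if it contains a free profinite group of rank two, and that the fundamental group of a number ring with two rational primes inverted has this property.
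\end{abstract}

\maketitle

\section{Introduction.}

This paper determines which embedding problems for the fundamental group of a curve can be solved after passing to a subgroup.

Let $\Pi$ be the \'etale fundamental group of a smooth affine curve over an algebraically closed field of characteristic $p>0$. A finite embedding problem $\E=(\alpha:\Pi\to G,\ f:\Gamma\to G)$ need not have a proper solution, because the maximal prime-to-$p$ quotient of $\Pi$ is finitely generated. Harbater and Stevenson \cite[Theorem~6]{HS} proved that $\E$ is nevertheless \emph{solvable on} some open subgroup $H$, meaning that there is a surjection $\gamma:H\to\Gamma$ with $f\circ\gamma=\alpha|_H$. They called a group with this property \emph{almost $\omega$-free}. Jarden \cite{Ja} then showed that any profinite group having all powers of all large alternating groups as quotients is almost $\omega$-free. Bary-Soroker and Kumar \cite[Theorem~1.3]{BK} showed that for an affine curve $H$ can be taken normal of index $p$, and Kumar \cite{Ku} gave conditions under which a given $H$ will serve. In these results $G$ and $\Gamma$ are finite, and the applications to curves rely on wild ramification.

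Our main result (Theorem~\ref{main}) removes both restrictions. Let $\Pi$ be the fundamental group of a normal affine variety of positive dimension over any field of characteristic $p$, or else the tame fundamental group of a hyperbolic curve over any algebraically closed field. Projective curves and characteristic $2$ are allowed. Let $G$ and $\Gamma$ be arbitrary profinite groups, with $\ker f\ne1$. \emph{If $\ker f$ is finite, then $\E$ is solvable on an open subgroup if and only if $\alpha$ is not injective. In general, $\E$ is solvable on a closed subgroup if and only if $\alpha$ is not injective and $\Gamma$ has no more open normal subgroups than $\Pi$ has.} It follows that every proper quotient of $\Pi$ is the image of a free profinite subgroup of $\Pi$ (Corollary~\ref{supplement}). In this generality $H$ cannot be required to be normal or to have bounded index.

In terms of covers, the given $G$-Galois cover may be any Galois pro-cover other than the universal one (or the universal tame one), and the auxiliary cover corresponding to $H$ is linearly disjoint from all of it. There is a gain for finite $G$ as well. If the given cover of projective curves $Y\to X$ has $Y$ of genus at least two, then the solution can be found among the everywhere unramified covers of $Y$ (Corollary~\ref{unram}).

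The proof rests on a criterion that applies to all profinite groups (Theorem~\ref{criterion}). It implies that \emph{a profinite group is almost $\omega$-free if and only if it has a closed subgroup that is free of rank two} (Corollary~\ref{equiv}), which replaces Jarden's sufficient condition by a necessary and sufficient one. The criterion uses the classification of finite simple groups. It also lets us prove the theorem of Harbater and Stevenson for number rings in which two rational primes are invertible (Theorem~\ref{arith}). For the absolute Galois group of a number field, where ramification is unrestricted, the corresponding assertion is due to Kuyk \cite{Kuy}.

Several of the ideas we use come from elsewhere. Obtaining almost $\omega$-freeness from large alternating groups is the approach of \cite{Ja}, and Proposition~\ref{affine} is an \'etale form of the classical realization of wreath products over Hilbertian fields. Producing unramified covers by letting a branch point move is the construction of Kodaira and Parshin; see \cite{LV} for a large monodromy theorem about it. The braid moves in Lemma~\ref{braid} are standard in the theory of Hurwitz spaces (cf.\ the appendix of \cite{FV}), and the elementary matrices that they yield are analogous to those in \cite{GL}. Number fields with few ramified primes are obtained from Hurwitz spaces in \cite{RV}.

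The paper is arranged as follows. Section~\ref{groups} is group theoretic, and reduces the question to finding large alternating groups as subquotients of $\ker\alpha$. Section~\ref{geometry} finds them in every non-trivial closed normal subgroup of the fundamental groups above. Section~\ref{application} deduces the main theorem and then treats number rings.

\medskip

{\it Terminology and Notation:}
Homomorphisms of profinite groups are continuous. An \emph{embedding problem} for $\Pi$ is a pair of surjections of profinite groups $(\alpha:\Pi\to G,\ f:\Gamma\to G)$, and its \emph{kernel} is $\ker f$. If it is solvable on $H$, then $\alpha(H)=G$; that is, $H$ \emph{supplements} $\ker\alpha$. We write $w(\Pi)$ for the number of open normal subgroups of $\Pi$. A smooth connected curve of genus $g$ with $s\ge0$ punctures is \emph{hyperbolic} if $2g+s\ge3$. Its tame fundamental group is denoted by $\pi_1^{\rm t}$; this equals $\pi_1$ if $s=0$ or the characteristic is zero.

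A profinite group \emph{involves} a finite group $J$ if $J$ is a quotient of a closed subgroup, or equivalently a subquotient of a finite quotient. We call it \emph{rich} if it involves every finite group. It is enough that it involve the alternating group $A_m$ for infinitely many $m$. We will often use the following remark. If $J$ is simple and $\Delta$ is a closed normal subgroup of $\Pi$, then $\Pi$ involves $J$ if and only if $\Delta$ or $\Pi/\Delta$ does. In particular, open subgroups of rich groups are rich.

\section{Solving embedding problems on supplements.}\label{groups}

In this section we prove Theorem~\ref{criterion}. The difficulty is that an alternating group which is merely involved in $\ker\alpha$ has no evident relation to the rest of $\Pi$. We will find one whose centralizer, in a suitable finite quotient, supplements the image of $\ker\alpha$.

\begin{la}\label{simple}
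For every $m\ge5$ there is an $m'\ge5$ with the following property. If a finite simple group $S$ involves $A_{m'}$, then there is an embedding $\iota:A_m\to S$ such that, for each $\sigma\in\Aut(S)$, the homomorphism $\sigma\circ\iota$ is conjugate to $\iota$ by an element of $S$.
\end{la}

\begin{proof}
Let $d=\max(248,2m+8)$ and fix primes $\ell_2>\ell_1>d$. For any finite field $\F$, one of these primes, say $\ell$, is not the characteristic. The absolutely irreducible representations of an $\ell$-group then have $\ell$-power degree. So a Sylow $\ell$-subgroup of $\GL_d(\F)$ is diagonalizable over $\bar\F$, and is abelian on at most $d$ generators. Hence $\GL_d(\F)$ does not involve $(\Z/\ell)^{d+1}$, nor $A_{m'}$ if $m'\ge(d+1)\ell_2$. Each exceptional simple group of Lie type is a subquotient of some $\GL_{248}(\F)$. By the classification of finite simple groups we may therefore choose $m'$ so large that $S$ must be either $A_n$ with $n>d$, or a classical group whose natural module $V$ has dimension $n>d$.

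It suffices to find $T\cong A_m$ in $S$ such that $\Aut(S)$ is generated by the inner automorphisms and those that fix $T$ pointwise. If $S=A_n$, then $\Aut(S)=S_n$. Let $T$ act on the first $m$ letters; it commutes with the transposition of the last two.

Suppose that $S$ is classical. As $n>8$, its automorphisms are induced by the semisimilarities of $V$, together with the inverse transpose in the linear case \cite[Theorem~2.1.4]{KL}. In the linear case let $T$ permute the first $m$ basis vectors. It is fixed pointwise by the inverse transpose, by field automorphisms, and by conjugation by ${\rm diag}(1,\dots,1,\lambda)$. These generate $\Aut(S)$ modulo inner automorphisms.

In the other cases $V$ carries a non-degenerate alternating, hermitian or quadratic form. Let $I(V)$ be its isometry group, so that $S$ is the commutator subgroup $I(V)'$ modulo scalars. Choose mutually orthogonal hyperbolic pairs $(e_i,f_i)$ for $1\le i\le m$, and let $V_0$ be the orthogonal complement of their span. Let $T=A_m$ permute the pairs and act trivially on $V_0$. This group is perfect and contains no non-trivial scalar, so it embeds in $S$. Let $g$ be a semisimilarity with multiplier $\lambda$. The pairs $(\lambda^{-1}ge_i,gf_i)$ are again mutually orthogonal and hyperbolic. By Witt's theorem there is $u\in I(V)$ with $uge_i=\lambda e_i$ and $ugf_i=f_i$ for all $i$. The group $I(V)/I(V)'$ is detected by the determinant, spinor norm and Dickson invariant, as applicable, and $I(V_0)$ maps onto it because $\dim V_0>8$. So we may take $u\in I(V)'$. Now $ug$ preserves $V_0$ and commutes with $T$, as required.
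\end{proof}

\begin{prop}\label{frattini}
Let $m,m'$ be as in Lemma~\ref{simple}. Let $D$ be a normal subgroup of a finite group $E$, and suppose that $D$ involves $A_{m'}$. Then there is a subgroup $E_0\subset E$ and a surjection $E_0\to A_m\times E/D$ whose second component is the natural map.
\end{prop}

\begin{proof}
In a chief series of $E$ through $D$, some factor below $D$ involves $A_{m'}$. We are free to divide $E$ by a normal subgroup contained in $D$, so we may assume that this factor is a minimal normal subgroup $R\subset D$. Then $R\cong S^c$, where $S$ is a non-abelian simple group involving $A_{m'}$.

Let $j=(\iota,\dots,\iota):A_m\to R$, with $\iota$ as in the lemma. An automorphism of $R$ permutes the factors and applies an automorphism of $S$ to each. It thus carries $j$ to an $R$-conjugate of $j$. Applying this to conjugation by elements of $E$, we get $E=RC$, where $C$ is the centralizer of $T=j(A_m)$ in $E$. Since $T$ has trivial center, $E_0:=TC$ is the direct product $T\times C$. Finally $T\subset D$ and $C$ maps onto $E/D$, so $E_0\to T\times E/D$ is surjective.
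\end{proof}

\begin{thm}\label{criterion}
Let $\alpha:\Pi\to G$ be a surjection of profinite groups, with kernel $\Delta$. Then every embedding problem $(\alpha,f)$ with finite kernel is solvable on an open subgroup of $\Pi$ if and only if $\Delta$ is rich.
\end{thm}

\begin{proof}
Let $J$ be a finite group. A solution $\gamma:H\to J\times G$ for the projection $J\times G\to G$ maps $H\cap\Delta$ onto $J$. So the condition is necessary.

Conversely, let $\Delta$ be rich and let $f:\Gamma\to G$ have finite kernel. Choose an open normal subgroup $\Gamma_1\subset\Gamma$ meeting $\ker f$ trivially, and embed $\Gamma/\Gamma_1$ in some $A_m$ with $m\ge5$. Together with $f$, this identifies $\Gamma$ with a subgroup of $A_m\times G$. That subgroup is open, since it contains $1\times f(\Gamma_1)$.

There is an open normal subgroup $K\subset\Pi$ such that $D=\Delta K/K$ involves $A_{m'}$. Apply Proposition~\ref{frattini} to $E=\Pi/K$. Let $H_0\subset\Pi$ be the inverse image of $E_0$, and let $\theta:H_0\to A_m$ be the resulting homomorphism. The map $(\theta,\alpha):H_0\to A_m\times G$ is surjective modulo $1\times\alpha(K)$, and it carries $K$ onto $1\times\alpha(K)$. Hence it is surjective. The inverse image $H$ of $\Gamma$ is open in $\Pi$, and $(\theta,\alpha)|_H$ is the desired solution.
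\end{proof}

Since $G$ is arbitrary in this theorem, we can apply it repeatedly.

\begin{prop}\label{transfinite}
Let $\alpha$ and $\Delta$ be as above, and let $\kappa$ be an infinite cardinal. Suppose that the intersection of $\Delta$ with any family of fewer than $\kappa$ open normal subgroups of $\Pi$ is rich. Then every embedding problem $(\alpha,\ f:\Gamma\to G)$ with $w(\Gamma)\le\kappa$ is solvable on a closed subgroup of $\Pi$.
\end{prop}

\begin{proof}
List the open normal subgroups of $\Gamma$ as $\Gamma_j$ for ordinals $j<\kappa$, allowing repetitions. For $i\le\kappa$ let $N_i=\ker f\cap\bigcap_{j<i}\Gamma_j$, so that $N_\kappa=1$. We construct a decreasing chain of closed subgroups $H_i\subset\Pi$, compatible surjections $\gamma_i:H_i\to\Gamma/N_i$, and open normal subgroups $K_j\subset\Pi$, such that
\[
\ker\gamma_i\supset\Delta\cap\bigcap_{j<i}K_j.
\]
Start with $H_0=\Pi$ and $\gamma_0=\alpha$. If $\gamma_i$ has been constructed and $i<\kappa$, then $\ker\gamma_i$ is rich by hypothesis. As $N_i/N_{i+1}$ is finite, Theorem~\ref{criterion} provides $\gamma_{i+1}$ on an open subgroup $H_{i+1}\subset H_i$. The kernel of $\gamma_{i+1}$ is open in that of $\gamma_i$, so it contains $\ker\gamma_i\cap K_i$ for a suitable $K_i$.

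At a limit ordinal $i$, let $H_i=\bigcap_{j<i}H_j$ and let $\gamma_i$ be the limit of the $\gamma_j$. For $g\in\Gamma$, the sets $\gamma_j^{-1}(gN_j)$ with $j<i$ form a decreasing chain of non-empty compact sets. So $\gamma_i$ is surjective, and its kernel $\bigcap_{j<i}\ker\gamma_j$ satisfies the displayed condition. The map $\gamma_\kappa$ is a solution.
\end{proof}

\begin{cor}\label{equiv}
For a profinite group $\Pi$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Pi$ is almost $\omega$-free.
\item[(b)] $\Pi$ is rich.
\item[(c)] $\Pi$ has a closed subgroup that is free profinite of rank two.
\item[(d)] For each $e\ge1$, the $e$-tuples that are bases of free profinite subgroups form a dense $G_\delta$ subset of $\Pi^e$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (d) implies (c), and (c) implies (b) because each $A_m$ has two generators. Since open subgroups of rich groups are rich, (b) implies (a) by Theorem~\ref{criterion}.

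Assume (a). For a finite group $J$ and $b\in J^e$, let $O_{J,b}$ be the set of $\sigma\in\Pi^e$ such that $\sigma_i\mapsto b_i$ extends to a homomorphism on the closed subgroup $D$ generated by $\sigma$. Such a homomorphism kills $D\cap K$ for some open normal $K\subset\Pi$, and so factors through $DK/K$. Thus $O_{J,b}$ is open. To see that it is dense, take a finite quotient $G$ of $\Pi$ and $g\in G^e$. Solve the embedding problem $J\times G\to G$ on an open subgroup, and lift each $(b_i,g_i)$ to that subgroup. This gives a point of $O_{J,b}$ over $g$. There are countably many pairs $(J,b)$ up to isomorphism, and the set in (d) is $\bigcap O_{J,b}$. So (d) follows from Baire's theorem.
\end{proof}

Condition (d) is the analog, for Baire category, of the property that Jarden \cite{Ja} proved for affine curves with respect to Haar measure.

\section{Finding alternating groups in normal subgroups.}\label{geometry}

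We now show that the non-trivial closed normal subgroups of our fundamental groups are rich. This is quick when wild ramification is allowed (Proposition~\ref{affine}). The tame case (Theorem~\ref{tame}) takes up the rest of the section.

\begin{prop}\label{affine}
Let $X=\Spec R$ be a normal integral affine scheme of finite type and positive dimension over a field of characteristic $p>0$. Then $\pi_1(X)$ is infinite, and the intersection of any two non-trivial closed normal subgroups of $\pi_1(X)$ is rich.
\end{prop}

\begin{proof}
Fix $m\ge5$ and let $S=\PSL_m(\F_p)$, a simple group containing $A_m$. By Dickson's theorem \cite{Di}, the invariants of $\SL_m(\F_p)$ in $\F_p[x_1,\dots,x_m]$ form a polynomial ring, one of whose $m$ generators is $\mu=\det(x_i^{p^{j-1}})$. The action is free where $\mu\ne0$. Since $\mu$ is a product of pairwise non-proportional linear forms, the homogenization of $\mu-1$ is absolutely irreducible by Eisenstein's criterion. Dividing the hypersurface $\mu=1$ by the center of $\SL_m(\F_p)$, we obtain a geometrically connected $S$-Galois \'etale cover $W\to\A^{m-1}$ over $\F_p$.

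Let $Y\to X$ be a connected \'etale Galois cover, with group $G$ of order $d$ and function field extension $K'/K$. Choose a $K$-basis $b_1,\dots,b_d$ of $K'$ consisting of regular functions on $Y$, and put $V=(\A^{m-1})^d$. Consider the $G$-equivariant morphism
\[
Y\times_{\F_p}V\to(\A^{m-1})^G,\qquad (y,c_1,\dots,c_d)\mapsto\Bigl(\sum_j b_j(\sigma y)\,c_j\Bigr)_{\sigma\in G}.
\]
The pullback of $W^G$ is an \'etale torsor over $X\times_{\F_p} V$ under the wreath product $S\wr G$. The matrix $(b_j\circ\sigma)$ is invertible over $K'$, so the restriction of this torsor to $V_K$ is isomorphic to the connected scheme $(W^G)_{K'}$. By \cite[Proposition~13.4.1]{FJ}, every separable Hilbert subset of $V(K)$ contains a point with coordinates in $R$. Specializing at such a point gives a surjection $\pi_1(X)\to S\wr G$ lifting $\pi_1(X)\to G$. In particular $\pi_1(X)$ is infinite.

Given non-trivial closed normal subgroups $\Delta_1,\Delta_2$, choose $Y$ so that both have non-trivial image in $G$. Their images in $S\wr G$ contain its unique minimal normal subgroup $S^G$. As $S^G$ is perfect, so does the image of $[\Delta_1,\Delta_2]\subset\Delta_1\cap\Delta_2$. Thus the intersection involves $A_m$ for all $m$.
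\end{proof}

In the tame case we use families of covers whose Galois group $L$ is solvable and of order prime to $p$. Such families behave as they do in characteristic zero, and yet their monodromy groups can involve arbitrarily large alternating groups. Fix distinct primes $\ell$ and $r$, a finite field $\F$ of characteristic $r$, and an element $t\in\F^\times$ of order $\ell$. Fix $m\ge5$, and put $n=2m+2$ and $\epsilon_i=(-1)^{i-1}$.

Let $F_n=\langle c_1,\dots,c_n\rangle$ be the topological fundamental group of a disc with $n$ points removed, based on the boundary. The pure braid group $PB_n$ acts on $F_n$, taking each $c_i$ to a conjugate. It is generated by the normal subgroups $U_1,\dots,U_n$, where $U_i$ consists of the braids in which only the $i$th point moves. Define $\chi:F_n\to\langle t\rangle$ by $\chi(c_i)=t^{\epsilon_i}$. Then $PB_n$ acts linearly on the space of cocycles $Z=Z^1(F_n,\F_\chi)$, which we identify with the set of lifts of $\chi$ to the affine group $\F\rtimes\langle t\rangle$.

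\begin{la}\label{braid}
For some index $i_0$, the image of $U_{i_0}$ in $\GL(Z)$ involves $A_m$.
\end{la}

\begin{proof}
The image of $PB_n$ is the product of the images of the normal subgroups $U_i$. So it suffices to show that the image of $PB_n$ involves $A_m$.

Write a homomorphism on $F_n$ as the tuple of its values at the $c_i$. The standard generators of the braid group act on adjacent entries by $(a,b)\mapsto(aba^{-1},a)$. Each of the following moves is a product of two generators:
\[
(a,a^{-1},b)\mapsto(b,a,a^{-1}),\qquad (b,a,a^{-1})\mapsto(bab^{-1},ba^{-1}b^{-1},b).
\]
The first move and its inverse carry a pair $(a,a^{-1})$ to any position without changing any entry. The first followed by the second is a pure braid that conjugates the pair by its right-hand neighbor. Hence a pure braid can conjugate the pair by any other entry, while leaving the rest of the tuple unchanged.

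For $u\in\F$ let $s(u)$ be the affine map $y\mapsto ty+(1-t)u$. The tuples
\[
\bigl(s(u_0),s(u_0)^{-1},\dots,s(u_m),s(u_m)^{-1}\bigr),\qquad u_0=0,
\]
form a subspace $Z_0\cong\F^m$ of $Z$. For $1\le i\le m$ and $0\le j\le m$ with $j\ne i$, let $\beta_{ij}$ be the pure braid just described that conjugates the $i$th pair by $s(u_j)$. It preserves $Z_0$, and replaces $u_i$ by $tu_i+(1-t)u_j$. So for $j\ge1$, the braid $\beta_{i0}^{-1}$ followed by $\beta_{ij}$ acts on $Z_0$ as the elementary matrix $e_{ij}(1-t)$. By the relation $[e_{ij}(a),e_{jk}(b)]=e_{ik}(ab)$, we obtain $e_{ij}((1-t)^c)$ for every $c\ge1$, and in particular $e_{ij}(1)$. These matrices generate $\SL_m(\F_r)$, which contains $A_m$.
\end{proof}

Base points can be forgotten at little cost. Suppose that a group acts by automorphisms on a finitely generated group $F$, and let $L$ be a finite solvable group. A permutation of $\Hom(F,L)$ that commutes with conjugation by $L$ and preserves each $L$-orbit acts on each orbit through a subquotient of $L$. Such permutations form a solvable group. Therefore:
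\begin{equation}\label{unbased}
\text{\it If the action on $\Hom(F,L)$ involves $A_m$, so does the action on $\Hom(F,L)/L$.}
\end{equation}

We next pass to closed surfaces. Assume that $\ell$ is odd, and let $B$ be the Heisenberg group of order $\ell^3$, whose center is generated by the commutator $z$ of its two standard generators. Let $M$ be a non-zero finite $\F[B]$-module on which $z$ acts by the scalar $t$, for instance one induced from the center. Put $L=M\rtimes B$.

Let $\Sigma$ be a closed oriented surface and let $x\in\Sigma$. By monodromy in the family of punctured surfaces $\Sigma-y$, with $y\in\Sigma$, the topological fundamental group $\Lambda=\pi_1(\Sigma,x)$ acts on the finite set
\[
\bar\Omega=\Hom(\pi_1(\Sigma-x),L)/L.
\]
A loop acts through the homeomorphism that pushes $x$ along it \cite[\S4.2]{FM}.

\begin{prop}\label{surface}
Suppose that $\Sigma$ has genus at least $n$. If a normal subgroup $\Lambda_1\subset\Lambda$ has non-zero image in $H_1(\Sigma,\Z/\ell)$, then its image in $\Sym(\bar\Omega)$ involves $A_m$.
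\end{prop}

\begin{proof}
In the disc of Lemma~\ref{braid}, remove a small open disc around each marked point other than the $i_0$th, and call the result $P$. We can write $\Sigma=P\cup Q$, with $x$ as the remaining marked point, where $Q$ is a connected surface of positive genus and $P\cap Q=\partial P=\partial Q$. Let $*$ be the base point on the outer boundary of $P$. Put $F=\pi_1(\Sigma-x,*)$ and $\Omega=\Hom(F,L)$. We identify $\pi_1(P-x,*)$ with $F_n$ and $\pi_1(P,x)$ with $U_{i_0}$, and we also write $c_i$ for the image of $c_i$ in $F$. The group $\tilde\Lambda=\pi_1(\Sigma-*,x)$ maps onto $\Lambda$, and it acts on $\Hom(F,B)$ and on $\Omega$ by pushing $x$. Let $\tilde\Lambda_1$ be the inverse image of $\Lambda_1$. By \eqref{unbased}, it is enough to show that the image of $\tilde\Lambda_1$ in $\Sym(\Omega)$ involves $A_m$. We do this in three steps.

\smallskip

Step 1: {\sl For a suitable choice of the decomposition, there are $\psi\in\Hom(F,B)$ and $\delta\in\tilde\Lambda_1$ such that $\psi$ and $\phi:=\delta\cdot\psi$ both map $\pi_1(Q,*)$ onto $B$, and}
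\[
\psi(c_{i_0})=z^{\epsilon_{i_0}},\qquad \psi(c_i)=1\ \ (i\ne i_0),\qquad \phi(c_i)=z^{\epsilon_i}\ \ (1\le i\le n).
\]

Take simple closed curves $a,b$ in the interior of $Q$ that cross once. Intersection with $a$ and $b$ defines a homomorphism $F\to(\Z/\ell)^2=B/\langle z\rangle$. It kills each $c_i$ and is surjective on $\pi_1(Q,*)$. As $F$ is free, it lifts to some $\psi:F\to B$. Any lift is surjective on $\pi_1(Q,*)$, since $\langle z\rangle$ is the Frattini subgroup of $B$. Up to conjugation and inversion, $c_{i_0}$ is the product of the commutators of a standard system of generators whose first pair is homologous to $a,b$. So $\psi(c_{i_0})=z^{\pm1}$, and we get the required sign by interchanging $a$ and $b$ if necessary. Because $Q$ is connected, the classes of the $c_i$ with $i\ne i_0$ are linearly independent in $H_1(\Sigma,\Z/\ell)$. Multiplying $\psi$ by a homomorphism $H_1(\Sigma,\Z/\ell)\to\langle z\rangle$, we can thus make it trivial on these $c_i$.

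Pushing $x$ along a simple loop $\lambda$ changes a loop $c\in F$ by inserting a conjugate of $c_{i_0}^{\pm1}$ at each crossing of $c$ with $\lambda$, the exponent being given by the sign of the crossing. So if $\eta\in\Hom(F,B)$ and $\eta(c_{i_0})$ is central, then
\begin{equation}\label{twist}
(\lambda\cdot\eta)(c)=\eta(c)\,\eta(c_{i_0})^{\langle\lambda,c\rangle},
\end{equation}
where $\langle\ ,\ \rangle$ is the intersection form on $H_1(\Sigma,\Z/\ell)$, taken with the appropriate sign. Simple loops generate $\tilde\Lambda$, so \eqref{twist} holds for all $\lambda\in\tilde\Lambda$.

By linear independence there is a class $v\ne0$ with $\langle v,c_i\rangle=\epsilon_{i_0}\epsilon_i$ for all $i\ne i_0$. The orientation-preserving homeomorphisms of $(\Sigma,x)$ induce the full symplectic group on homology \cite[Theorem~6.4]{FM}, so they permute the non-zero classes in $H_1(\Sigma,\Z/\ell)$ transitively. After transporting the decomposition and $\psi$ by one of them, we may assume that $v$ is the class of some $\delta\in\tilde\Lambda_1$. By \eqref{twist}, $\phi=\delta\cdot\psi$ is then as asserted.

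\smallskip

For $\eta=\phi$ or $\psi$, let $\Omega_\eta\subset\Omega$ be the set of lifts of $\eta$ to $L$. Let $D$ be the commutator subgroup of $\pi_1(P,x)$, acting through its image in $\tilde\Lambda$. By \eqref{twist} it fixes $\phi$ and $\psi$, and so it preserves $\Omega_\phi$ and $\Omega_\psi$.

\smallskip

Step 2: {\sl The action of $D$ on $\Omega_\phi$ involves $A_m$, and its action on $\Omega_\psi$ is solvable.}

We have $\Omega_\eta=Z^1(F,M_\eta)=H^1(\Sigma-x,*\,;M_\eta)$. The cohomology sequence of the triple $(\Sigma-x,P-x,*)$ gives, by excision, a $D$-equivariant exact sequence
\[
H^1(Q,\partial Q;M_\eta)\to\Omega_\eta\to Z^1(F_n,M_\eta)\to H^2(Q,\partial Q;M_\eta).
\]
By duality the last term is $H_0(Q;M_\eta)$. This vanishes, since $\eta(\pi_1(Q,*))$ contains $z$ and $t\ne1$. An element of $D$ acts by a homeomorphism that is the identity on $Q$, together with a lift to the local system $M_\eta$ that is the identity over $*$. As $Q$ is connected, the lift is the identity over all of $Q$. So $D$ acts trivially on the first term.

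The module $Z^1(F_n,M_\phi)$ is $Z\otimes_\F M$. By Lemma~\ref{braid} the action of $U_{i_0}$ on it involves $A_m$, and hence so does that of the commutator subgroup $D$. This proves the first assertion.

Similarly $Z^1(F_n,M_\psi)=Z'\otimes_\F M$, where $Z'=Z^1(F_n,\F_{\chi'})$ for a character $\chi'$ with $\chi'(c_i)=1$ when $i\ne i_0$. For such $i$, a cocycle $u\in Z'$ satisfies $u(hc_ih^{-1})=\chi'(h)u(c_i)$ for all $h\in F_n$. So the $n-1$ independent functionals $u\mapsto u(c_i)$ on the $n$-dimensional space $Z'$ are eigenvectors for every pure braid. Thus $D$ acts on $Z'$ by triangular matrices. By the exact sequence the same is true on $\Omega_\psi$, which proves the second assertion.

\smallskip

Step 3: {\sl Passing to $\tilde\Lambda_1$.}

Let $D_1\subset\tilde\Lambda$ be the image of the kernel of the action of $D$ on $\Omega_\psi$. By Step~2, the action of $D_1$ on $\Omega_\phi$ involves $A_m$. For $\lambda\in D_1$, the element $\delta\lambda^{-1}\delta^{-1}$ acts trivially on $\delta\cdot\Omega_\psi=\Omega_\phi$. So the commutator $\lambda\delta\lambda^{-1}\delta^{-1}$ preserves $\Omega_\phi$ and acts on it as $\lambda$ does. This commutator lies in the normal subgroup $\tilde\Lambda_1$. Hence the stabilizer of $\Omega_\phi$ in $\tilde\Lambda_1$ acts on $\Omega_\phi$ through a group that involves $A_m$.
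\end{proof}

To return to algebraic curves we use the following theorem of Grothendieck \cite[XIII, 2.4 and 2.9]{Gr}. Let $\pi:\mathcal U\to T$ be the complement of finitely many disjoint sections in a smooth projective curve with geometrically connected fibres over a Noetherian scheme $T$. If $L$ is a finite group whose order is invertible on $T$, then the sheaf of sets $R^1\pi_*L$ is represented by a finite \'etale $T$-scheme, and its formation commutes with base change. We call it the \emph{Hurwitz scheme} of $\pi$ and $L$. Over $\mathbb C$, Riemann's Existence Theorem identifies it with the covering space of $T(\mathbb C)$ whose fibre at $y$ is $\Hom(\pi_1(\mathcal U_y(\mathbb C)),L)/L$.

\begin{thm}\label{tame}
Let $U$ be a hyperbolic curve over an algebraically closed field $k$ of any characteristic. Then every non-trivial closed normal subgroup $\Delta$ of $\pi_1^{\rm t}(U)$ is rich.
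\end{thm}

\begin{proof}
Fix $m\ge5$, and choose $\ell$ and $r$ above to be odd and invertible in $k$. Since $U$ is hyperbolic, it has tame covers of arbitrarily large genus. So there is an open normal subgroup $\Pi_1\subset\pi_1^{\rm t}(U)$, not containing $\Delta$, such that the smooth completion $Y$ of the corresponding cover has genus at least $n=2m+2$. There is a natural surjection $\Pi_1\to\pi_1(Y)$. Let $\Delta_Y$ be the image of $\Delta\cap\Pi_1$, a closed normal subgroup of $\pi_1(Y)$. It suffices to show that $\Delta_Y$ involves $A_m$.

Write $H_1=\pi_1(Y)^{\rm ab}\otimes\Z/\ell$. As $Y$ has genus at least two and $\ell\ge3$, the group $\Aut(Y)$ acts faithfully on $H_1$ (\cite[Theorem~1.13]{DM} and \cite[\S21, Theorem~5]{Mu}). An element of $\Delta$ outside $\Pi_1$ induces a non-trivial automorphism of $Y$. So its commutator with some element of $\Pi_1$ has non-zero image in $H_1$. Thus $\Delta_Y$ has non-zero image in $H_1$.

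Let $\Sigma$ be a closed oriented surface of the same genus as $Y$. We claim that there is a homomorphism $\Lambda\to\pi_1(Y)$ with dense image, which identifies $H_1(\Sigma,\Z/\ell)$ with $H_1$, and through which the action on $\bar\Omega$ factors. In characteristic zero this holds because $\pi_1(Y)$ is the profinite completion of $\Lambda$. In characteristic $p$, lift $Y$ to a smooth projective curve $\mathcal Y$ over the Witt vectors of $k$. The specialization map from the fundamental group of the geometric generic fibre to $\pi_1(\mathcal Y)=\pi_1(Y)$ is surjective, and it is an isomorphism on maximal prime-to-$p$ quotients \cite[III, 7.4; X, 2.1 and 3.9]{Gr}. Let $\mathcal U\to\mathcal Y$ be the complement of the diagonal in $\mathcal Y\times\mathcal Y$. Since $|L|$ is prime to $p$, the Hurwitz scheme of this family is finite \'etale over $\mathcal Y$. So its monodromy on the geometric generic fibre factors through the specialization map. Now descend that fibre to a countable algebraically closed field and embed this field in $\mathbb C$. This identifies its fundamental group with the completion of $\Lambda$, and the monodromy with the action on $\bar\Omega$. The claim follows.

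Let $K$ be the kernel of $\pi_1(Y)\to\Sym(\bar\Omega)\times H_1$, and let $\Lambda_1$ be the inverse image of $\Delta_YK$ in $\Lambda$. By density, $\Lambda_1$ and $\Delta_Y$ have the same image in $\Sym(\bar\Omega)\times H_1$. Proposition~\ref{surface} now shows that $\Delta_Y$ involves $A_m$.
\end{proof}

\section{Main Theorem}\label{application}

We now apply the criterion of Section~\ref{groups} to the normal subgroups studied in Section~\ref{geometry}.

\begin{thm}\label{main}
Let $\Pi$ be one of the following groups:
\begin{enumerate}
\item[(i)] the \'etale fundamental group of a normal integral affine scheme of finite type and positive dimension over a field of characteristic $p>0$;
\item[(ii)] the tame fundamental group of a hyperbolic curve, affine or projective, over an algebraically closed field of any characteristic.
\end{enumerate}
Let $\E=(\alpha:\Pi\to G,\ f:\Gamma\to G)$ be an embedding problem of profinite groups, with non-trivial kernel.
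\begin{enumerate}
\item[(a)] If $\ker f$ is finite, then $\E$ is solvable on an open subgroup of $\Pi$ if and only if $\alpha$ is not injective.
\item[(b)] In general, $\E$ is solvable on a closed subgroup of $\Pi$ if and only if $\alpha$ is not injective and $w(\Gamma)\le w(\Pi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Delta=\ker\alpha$ and $\kappa=w(\Pi)$. In both cases $\Pi$ is infinite, and so is $\kappa$. A solution $\gamma:H\to\Gamma$ maps $H\cap\Delta$ onto $\ker f$, so its existence forces $\Delta\ne1$. It also forces $w(\Gamma)\le w(H)\le\kappa$. Thus the conditions are necessary.

Suppose that $\Delta\ne1$. Then $\Delta$ is rich, by Proposition~\ref{affine} in case (i) and by Theorem~\ref{tame} in case (ii). So (a) follows from Theorem~\ref{criterion}.

For (b) we verify the hypothesis of Proposition~\ref{transfinite}. Let $K$ be the intersection of fewer than $\kappa$ open normal subgroups. In case (i), we have $w(\Pi/K)<\kappa$ and so $K\ne1$. Hence $\Delta\cap K$ is rich by Proposition~\ref{affine}. In case (ii), the group $\Pi$ is finitely generated \cite[XIII, 2.12]{Gr}, so $\kappa=\aleph_0$. Then $\Delta\cap K$ is open in $\Delta$, and again it is rich.
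\end{proof}

Theorem~6 of \cite{HS} is the case of (a) in which $G$ is finite and $\Pi$ is the fundamental group of an affine curve over an algebraically closed field. Since the tame fundamental group of a non-hyperbolic curve is abelian, we also see that $\pi_1^{\rm t}(U)$ is almost $\omega$-free exactly when $U$ is hyperbolic. This extends \cite[Proposition~7]{HS} to all characteristics and to projective curves.

\begin{cor}\label{supplement}
Let $\Pi$ be as in Theorem~\ref{main}. Every non-trivial closed normal subgroup $\Delta\subset\Pi$ is supplemented by a closed subgroup that is free profinite of rank $w(\Pi)$.
\end{cor}

\begin{proof}
Write $\Pi/\Delta$ as a quotient of the free profinite group $\Gamma$ of rank $w(\Pi)$, with non-trivial kernel. By Theorem~\ref{main}(b) there is a solution $\gamma:H\to\Gamma$. Since $\Gamma$ is free, $\gamma$ has a section, and the image of this section maps onto $\Pi/\Delta$.
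\end{proof}

\begin{cor}\label{unram}
Let $Y\to X$ be a $G$-Galois branched cover of smooth connected projective curves over an algebraically closed field $k$, where $Y$ has genus at least two. Let $\Gamma\to G$ be a surjection of finite groups. Then there is a cover $X'\to X$ linearly disjoint from $Y$, and a connected $\Gamma$-Galois cover $Z'\to X'$ dominating the normalized pullback of $Y$, such that $Z'\to Y$ is everywhere unramified.
\end{cor}

\begin{proof}
The maximal unramified extension of $k(Y)$ is Galois over $k(X)$. Its Galois group is an extension of $G$ by $\pi_1(Y)$, and the latter is rich by Theorem~\ref{tame}. Apply Theorem~\ref{criterion}, and let $X'$ and $Z'$ correspond to $H$ and $\ker\gamma$.
\end{proof}

The refinement in \cite{BK}, that $H$ can be taken normal of index $p$, does not extend to the range of Theorem~\ref{main}(a). To see this, let $\Pi$ in that theorem come from a curve over an algebraically closed field. Choose a finite group $J$ that is not a quotient of $\Pi$, and let $\Gamma=J\times\Pi/\Delta$. A subgroup on which this problem is solvable is a proper supplement of $\Delta$. If $\Delta$ is the intersection of the open subgroups of index at most $d$, every proper supplement has index greater than $d$. Here $\Delta\ne1$ because $\Pi/\Delta$ has finite exponent. If instead $\Delta$ is the intersection of the maximal open normal subgroups, no proper closed supplement is normal. Here $\Delta\ne1$ because $\Pi/\Delta$ is a product of finite simple groups, while $\Pi$ has no non-trivial finite normal subgroup.

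\medskip

We turn to number rings. The Hurwitz schemes used above are defined over $\Z[1/\ell r]$, and we will specialize them at roots of unity. For this we need Zannier's form of Hilbert's Irreducibility Theorem \cite[Theorem~2.1]{Za}, which builds on his work with Dvornicich. It concerns a number field $k_0$, its maximal cyclotomic extension $k_0^{\rm c}$, and a finite \'etale cover $W$ of a dense open subset of $\Gm^n$, defined over $k_0$. Suppose that the pullback of $W$ under every power map $[e]:\Gm^n\to\Gm^n$ is geometrically irreducible. The theorem says that the fibre of $W$ is then irreducible over $k_0^{\rm c}$ at each torsion point outside some proper closed subset.

\begin{thm}\label{arith}
Let $R$ be a localization of the ring of integers of a number field, in which two distinct rational primes $\ell$ and $r$ are invertible. Then $\pi_1(\Spec R)$ is almost $\omega$-free.
\end{thm}

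\begin{proof}
The image of $\pi_1(\Spec R)$ in $\pi_1(\Spec\Z[1/\ell r])$ is open. So by Corollary~\ref{equiv} it suffices to show that the latter group involves $A_m$ for each $m\ge5$.

Use the notation of Lemma~\ref{braid}, and now let $L=\F\rtimes\langle t\rangle$. Let $T$ be the scheme of ordered $n$-tuples of distinct points of $\A^1$ over $\Z[1/\ell r]$. Let $\mathcal H\to T$ be the Hurwitz scheme of $L$ and the family of complements of these points in $\A^1$. Its geometric monodromy group $E_1$ is the image of $PB_n$ acting on $\Hom(F_n,L)/L$. By Lemma~\ref{braid} and \eqref{unbased}, this group involves $A_m$.

Let $E_e$ be the geometric monodromy group of the pullback of $\mathcal H_\Q$ to $[e]^{-1}(T_\Q\cap\Gm^n)$. It is a normal subgroup of $E_1$ with abelian quotient, so it too involves $A_m$. Also $E_{ee'}\subset E_e$. Choose $e$ so that $E_e$ has minimal order; then $E_{ee'}=E_e$ for all $e'$. Let $W$ be the connected $E_e$-Galois cover that splits $[e]^*\mathcal H$ over $\bar\Q$. This cover, its Galois action and the splitting are defined over some number field $k_0$. By the choice of $e$, Zannier's theorem applies to $W$.

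The points of $\ell$-power order are Zariski dense in $\Gm^n$. So there is such a point $\xi$ for which $\zeta:=\xi^e$ has distinct coordinates and $W_\xi$ is irreducible over $k_0^{\rm c}$. The Galois group of the fibre $\mathcal H_\zeta$ over $k_0^{\rm c}$ is then $E_e$, and so its Galois group over $\Q(\zeta)$ involves $A_m$. The difference of two distinct roots of unity of $\ell$-power order is a unit away from $\ell$. Hence $\zeta$ is a point of $T$ with values in $\Z[1/\ell r,\zeta]$, and $\mathcal H_\zeta$ is finite \'etale over this ring. As the ring is itself finite \'etale over $\Z[1/\ell r]$, the assertion follows.
\end{proof}

In particular, every finite group is the Galois group of an extension of number fields that are both unramified over $\Q$ outside $\{\ell,r,\infty\}$. It was shown by Chenevier and Clozel \cite{CC}, using automorphic forms, that every positive integer divides the degree of some such field.

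Two questions are not settled by these arguments. We do not know whether one invertible prime suffices in Theorem~\ref{arith}. Nor have we determined which problems with infinite kernel in Theorem~\ref{main}(b) are solvable on an open subgroup. For a projective hyperbolic curve over $\bar\F_p$, that includes deciding whether some open subgroup of $\pi_1$ maps onto a free profinite group of rank two.

\end{document}
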